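\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ID}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

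\begin{document}

\title[Sharp criteria for confinement by scalar potentials]{Sharp criteria for essential self-adjointness of first-order systems and for confinement of Dirac particles by scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a criterion for essential self-adjointness of symmetric first-order systems on an arbitrary open set $\Om\subset\R^d$. It contains the theorem of Nenciu, Nenciu and Obermeyer on scalar potentials and gives the optimal constant in it. For Dirac operators it shows that a continuous Lorentz scalar potential with $|v|\ge 1/(2\dist(x,\partial\Om))$ is confining on every bounded open set, in every dimension, with no condition on $\nabla v$. We then prove converses. For $d\ge3$, a continuous $v\ge 0$ is confining in the presence of every magnetic field if and only if $\int\exp(2\int_0^s v)\,ds$ diverges along every rectifiable path to $\partial\Om$. We also find the corresponding condition for $d=2$, which is different, and we characterize the matrix potentials that are confining in the presence of every gauge field.
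\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the problem, earlier work, and outline of results}

Let $\Om\subset\R^d$ be open and let $\delta(x)=\dist(x,\partial\Om)$. We study the symmetric operator
\begin{equation}\label{E:D}
\ID=\sum_{j=1}^d\tfrac12\big(A^jD_j+D_jA^j\big)+V,\qquad D_j=-i\partial_j,
\end{equation}
with domain $C^1_0(\Om;\C^k)$ in $L^2(\Om;\C^k)$. The $k\times k$ matrices $A^j(x)$ and $V(x)$ are Hermitian, the $A^j$ are locally Lipschitz, and $V\in L^\infty_{\rm loc}$. We write $\sigma(\xi)=\sum_j\xi_jA^j$. The potential $V$ is \emph{confining} if $\ID$ is essentially self-adjoint, so that the dynamics needs no boundary condition.

If the principal part defines a complete geometry on $\Om$, every potential is confining \cite{Ch,NN}. The incomplete case was taken up by G.~Nenciu, I.~Nenciu and R.~Obermeyer \cite{NNO}. They call $V$ \emph{scalar} if it anticommutes with all the $A^j$. Their main result \cite[Theorem~2.5]{NNO} concerns bounded $\Om$ and coefficients with $\|A^j\|^2\le C\delta^m$, $m<2$. It says that a scalar potential $V\in C^1$ is confining if, near $\partial\Om$,
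\begin{equation}\label{E:NNO}
V^2-\frac i2\sum_j[A^j,\partial_jV]-i[\sigma(\nabla h),V]-\sigma(\nabla h)^2\ge c>0 .
\end{equation}
Here $h=(1-\frac m2)\ln\hat\delta$, and $\hat\delta$ is a regularized distance to $\partial\Om$.

For Dirac operators in $d\le3$ with $V=\beta v$, they deduce criteria which combine a lower bound on $|v|$ with an upper bound on $|\nabla v|$. The one-dimensional threshold $\lambda=\frac12$ is reached in \cite[Theorem~4.3(ii)]{NNO}, for convex $C^2$ domains and $v$ exactly equal to $\lambda/\delta$ near the boundary. We know of no later improvement of these criteria. Point singularities of $v$ were studied earlier by Kalf and Yamada \cite{KY}. Recent work on non-smooth domains, such as \cite{BKMP}, obtains self-adjointness from boundary conditions.

Condition \eqref{E:NNO} comes from squaring the operator, which differentiates $V$. In Section~\ref{S:gen} we multiply the equation by a matrix that anticommutes with the $A^j$, as in Friedrichs' theory of symmetric positive systems \cite{Fr2}. We then choose the cut-off functions by solving an optimal control problem. The outcome is our main general result, Theorem~\ref{T:main}. One consequence, Theorem~\ref{T:theta}, is that in \eqref{E:NNO} the term $-\sigma(\nabla h)^2$ may be deleted and $V^2$ may be replaced by $\theta V^2$ for any $\theta<2$. The number $2$ is optimal.

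Section~\ref{S:Dirac} treats the Dirac operator $\alpha\cdot(D-\cA)+\beta v+v_e$ with continuous $v$ and $v_e$. On every bounded open set, in every dimension, and for every magnetic potential $\cA$, it is essentially self-adjoint as soon as
\[
v^2-v_e^2\ge\frac1{4\delta^2}\quad\text{near }\partial\Om .
\]
We give the exact integral test behind this bound, and we show that it is sharp, already for $\cA=0$, whenever $\partial\Om$ has a $C^2$ piece. Thus the optimal rate does not depend on the dimension, and the transition from confinement to deconfinement known for $d=1$ occurs for all $d$. Both questions were raised in \cite[Section~7, Comments~5 and~6]{NNO}.

The next two sections give necessary and sufficient conditions. Criteria such as \eqref{E:NNO} or ours involve only the potential, and ours hold for all $\cA$ at once. It is therefore natural to ask exactly which potentials are confining for all $\cA$. Our second main result, Theorem~\ref{T:iff}, answers this for $d\ge3$ and continuous $v\ge0$. The operator $\alpha\cdot(D-\cA)+\beta v$ is essentially self-adjoint for every $\cA$ if and only if
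\[
\int_0^L\exp\Big(2\int_0^sv(\gamma(t))\,dt\Big)ds=\infty
\]
for every unit speed path $\gamma$ of finite length $L$ that ends on $\partial\Om$.

In Section~\ref{S:dual} we drop all assumptions on the sign and the matrix structure of $V$. For Dirac operators in $d\ge2$, we show that $V$ is confining for all gauge fields if and only if suitable multipliers exist. For Lorentz scalar potentials in $d=2$ ordinary magnetic fields suffice, and the resulting condition is strictly weaker than the path condition. Section~\ref{S:com} lists what remains open.

\section{Confinement by scalar multipliers: general theory}\label{S:gen}

We write $\langle\cdot,\cdot\rangle$ for the scalar product in $\C^k$, linear in the second variable, and $\one_K$ for the indicator function of $K$. Scalars are identified with multiples of the unit matrix. We often use that adding a bounded Hermitian potential does not affect essential self-adjointness.

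A \emph{multiplier} is a locally Lipschitz matrix function $Z$ with $Z^*A^j+A^jZ=0$ for all $j$. For such $Z$ and $\zeta\in\R$, the first-order terms cancel in
\[
Q_\zeta(Z)=Z^*(\ID-i\zeta)+(\ID+i\zeta)Z ,
\]
so $Q_\zeta(Z)$ is a locally bounded Hermitian matrix function.

\begin{lemma}[The basic identity]\label{L:basic}
If $\ID^*\Psi=i\zeta\Psi$ and $Z$ is a multiplier with compact support in $\Om$, then $\int_\Om\langle\Psi,Q_\zeta(Z)\Psi\rangle\,dx=0$.
\end{lemma}

\begin{proof}
If $\Phi$ is smooth near $\supp Z$, then $\int\langle\Phi,Q_\zeta(Z)\Phi\rangle=2\Re\int\langle Z\Phi,(\ID-i\zeta)\Phi\rangle$. Apply this to the mollifications $\Psi_t$ of $\Psi$. By Friedrichs' lemma (\cite{Fr1}; see \cite[Appendix~A]{BMS} for Lipschitz coefficients), $\Psi_t\to\Psi$ and $(\ID-i\zeta)\Psi_t\to0$ in $L^2_{\rm loc}$.
\end{proof}

Two kinds of multipliers are needed in this section. If $f$ is a real function, then
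\begin{equation}\label{E:Qf}
Q_\zeta(if)=\sigma(\nabla f)-2\zeta f .
\end{equation}
A Hermitian multiplier $X$ anticommutes with the $A^j$. Following \cite{NNO}, we call it \emph{scalar}. In this case $Q_\zeta(X)=Q(X)$ does not depend on $\zeta$. Differentiating $A^jX+XA^j=0$, as in \cite[Lemma~2.4]{NNO}, gives
\begin{equation}\label{E:QX}
Q(X)=VX+XV-\frac i2\sum_j[A^j,\partial_jX],\qquad Q(fX)=fQ(X)+B\cdot\nabla f,
\end{equation}
where $B=(B^1,\dots,B^d)$ and $B^j=-iA^jX$. The matrices $B^j$ are Hermitian and traceless.

A \emph{density matrix} is a matrix $\varrho\ge0$ with $\Tr\varrho=1$.

\begin{definition}\label{D:complete}
Let $X$ be a scalar multiplier and let $q\ge0$ be a continuous Hermitian matrix function on $\Om$. A trajectory of $(X,q)$ is a locally Lipschitz map $(\gamma,y):[0,L)\to\Om\times\R$, $0<L\le\infty$, such that
\begin{equation}\label{E:traj}
\dot\gamma=\Tr\big(\varrho\, B(\gamma)\big),\qquad \dot y=\Tr\big(\varrho\, q(\gamma)\big),\qquad y(0)=0,
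\end{equation}
for some measurable family $\varrho(s)$ of density matrices. It escapes if $\gamma(s)$ eventually stays outside each compact subset of $\Om$. The pair $(X,q)$ is complete if $\int_0^Le^{y(s)}ds=\infty$ for every escaping trajectory.
\end{definition}

Since $y\ge0$, a finite integral forces $L<\infty$. In the absence of a potential, completeness of a metric provides cut-off functions with small gradient. The next lemma is the analogue for a complete pair. Its proof uses the dynamic programming principle of optimal control (see, e.g., \cite{BC}).

\begin{lemma}\label{L:cutoff}
Let $(X,q)$ be complete, let $K\subset\Om$ be compact, and let $\eps>0$. There is a compactly supported Lipschitz function $g:\Om\to[0,1]$ with $g=1$ on $K$ and
\[
gq+B\cdot\nabla g\ge-\eps\quad\text{a.e. in }\Om .
\]
\end{lemma}

\begin{proof}
Choose bounded open sets $U_n$ with $K\subset U_1$, $\overline{U_n}\subset U_{n+1}$ and $\bigcup U_n=\Om$. Define $n$-trajectories by \eqref{E:traj}, with the first equation relaxed to $|\dot\gamma-\Tr(\varrho B(\gamma))|\le1/n$. Taking $\varrho=1/k$ shows that any segment in $\Om$, run at speed $1/n$, gives an $n$-trajectory.

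Let $F_n(x)$ be the infimum of $\int_0^Le^y\,ds$ over all $n$-trajectories on compact intervals $[0,L]$, $L\ge0$, with $\gamma(0)=x$ and $\gamma(L)\notin U_n$. Then $F_n=0$ outside $U_n$, and segments show that $F_n$ is bounded. By concatenation, every $n$-trajectory satisfies
\begin{equation}\label{E:DPP}
F_n(\gamma(0))\le\int_0^te^{y}\,ds+e^{y(t)}F_n(\gamma(t)).
\end{equation}
Applied to short segments, \eqref{E:DPP} shows that $F_n$ is locally Lipschitz. At a point where $F_n$ is differentiable, solve \eqref{E:traj} with a constant $\varrho$ and differentiate \eqref{E:DPP} at $t=0$. This gives $\Tr\varrho\,(1+F_nq+B\cdot\nabla F_n)\ge0$ for every density matrix $\varrho$. Hence
\begin{equation}\label{E:HJ}
F_nq+B\cdot\nabla F_n\ge-1\quad\text{a.e.}
\end{equation}

We claim that $F_n\ge1/\eps$ on $K$ for some $n$. If not, for every $n$ there is an $n$-trajectory $(\gamma_n,y_n)$, with density matrices $\varrho_n$, which starts in $K$, leaves $U_n$, and has $\int e^{y_n}\le1/\eps$. For $m\le n$, let $\tau_{n,m}\le1/\eps$ be its first exit time from $U_m$. Pass to a subsequence along which $\tau_{n,m}\to\tau_m$ for each $m$. Speeds in $\overline{U_{m+1}}$ are bounded uniformly in $n$. So a passage from $\overline{U_m}$ to $\partial U_{m+1}$ takes a time bounded below by some $c_m>0$, and $\tau_m$ increases strictly to a limit $L\le1/\eps$.

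Along a further subsequence, $(\gamma_n,y_n)\to(\gamma,y)$ uniformly and $\varrho_n\to\varrho$ weak-$*$ in $L^\infty$, on each compact subinterval of $[0,L)$. Density matrices form a compact convex set, so $(\gamma,y)$ is a trajectory. It satisfies $\gamma(\tau_m)\in\partial U_m$ for all $m$. Therefore $\gamma(s)\notin\overline{U_m}$ for $s>L-c_m$, and the trajectory escapes. Fatou's lemma gives $\int_0^Le^y\le1/\eps$, which contradicts completeness.

For $n$ as in the claim, put $g=\min(1,\eps F_n)$. Where $g<1$, use \eqref{E:HJ}. Where $g=1$, we have $\nabla g=0$ a.e. and $q\ge0$.
\end{proof}

We can now prove the main general result. The potential $V$ need not be scalar or differentiable, and there is no growth condition on the $A^j$.

\begin{theorem}\label{T:main}
Suppose that there are a complete pair $(X,q)$ and a constant $C\ge0$ such that, outside a compact subset of $\Om$,
\begin{equation}\label{E:main}
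Q(X)\ge q-C|X|\ \text{ a.e.}\qquad\text{and}\qquad q+|X|>0,
\end{equation}
where $|X|=(X^2)^{1/2}$. Then $\ID$ is essentially self-adjoint.
\end{theorem}

\begin{proof}
Add the bounded potential $\frac12(C+1)\sgn X$ to $V$. Then $Q(X)\ge q+|X|$ outside a compact set. Let $q_1=(q-1)_+$, in the sense of functional calculus. Since $0\le q-q_1\le1$, and only trajectories with $L<\infty$ matter, the pair $(X,q_1)$ is also complete. The continuous matrix $q-q_1+|X|=\min(q,1)+|X|$ is positive definite outside a compact set. Hence there are a continuous function $p:\Om\to(0,\infty)$, a compact set $K$ and a constant $C_1$ such that
\[
Q(X)\ge q_1+p-C_1\one_K\quad\text{a.e. in }\Om .
\]

Let $\ID^*\Psi=i\zeta\Psi$. Take $g$ from Lemma~\ref{L:cutoff} for the pair $(X,q_1)$, an arbitrary compact set, and an arbitrary $\eps>0$. Lemma~\ref{L:basic} with $Z=gX$, together with \eqref{E:QX}, gives
\[
\int gp\,|\Psi|^2\le C_1\int_K|\Psi|^2+\eps\|\Psi\|^2 .
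\]
Letting the compact set exhaust $\Om$ and $\eps\to0$, we obtain
\begin{equation}\label{E:obs}
\int_\Om p\,|\Psi|^2\le C_1\int_K|\Psi|^2 .
\end{equation}
Now fix $f\in C_0^1(\Om;[0,1])$ with $f=1$ on $K$, and a constant $C_2$ with $\|\sigma(\nabla f)\|\le C_2p$. By Lemma~\ref{L:basic}, \eqref{E:Qf} and \eqref{E:obs},
\[
2|\zeta|\int_K|\Psi|^2\le C_2\int_\Om p\,|\Psi|^2\le C_1C_2\int_K|\Psi|^2 .
\]
The constants do not depend on $\zeta$. If $2|\zeta|>C_1C_2$, then $\Psi=0$ on $K$, and so $\Psi=0$ by \eqref{E:obs}. Both deficiency indices therefore vanish.
\end{proof}

The particular choice $X=e^{2h}V$ gives the optimal form of \eqref{E:NNO}.

\begin{theorem}\label{T:theta}
Let $h\in C^1(\Om;\R)$ be such that $\{h\ge t\}$ is compact for every $t\in\R$ and $e^h\sigma(\nabla h)$ is bounded. Let $V\in C^1$ be a scalar potential, and suppose that outside a compact set
\begin{equation}\label{E:theta}
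\theta V^2-\frac i2\sum_j[A^j,\partial_jV]-i[\sigma(\nabla h),V]>0 .
\end{equation}
If $\theta<2$, or if $\theta=2$ and $e^hV$ is bounded, then $\ID$ is essentially self-adjoint.
\end{theorem}

The function $h$ in \eqref{E:NNO} satisfies these assumptions, because $\hat\delta$ is comparable to $\delta$ and has bounded gradient. So \cite[Theorem~2.5]{NNO} follows from the case $\theta=1$.

\begin{proof}
Let $X=e^{2h}V$. By \eqref{E:QX}, $e^{-2h}Q(X)$ is the left side of \eqref{E:theta} with $\theta=2$. Thus $Q(X)$ is continuous, and $Q(X)>(2-\theta)e^{2h}V^2$ outside a compact set. Let $q\ge0$ be continuous and equal to $Q(X)$ outside a larger compact set $K$. Then \eqref{E:main} holds. In both cases of the theorem, $X^2\le Ce^{2h}(1+q)$ outside $K$.

On the part of a trajectory that lies outside $K$, the Cauchy--Schwarz inequality gives
\[
\Big|\frac d{ds}h(\gamma)\Big|=\big|\Tr\big(\varrho\,\sigma(\nabla h)X\big)\big|\le\|\sigma(\nabla h)\|\,(\Tr\varrho X^2)^{1/2}\le C'\sqrt{1+\dot y}.
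\]
Moreover $2\sqrt{1+\dot y}\le e^y+(1+\dot y)e^{-y}\le 2e^y+\dot ye^{-y}$, and $\int\dot ye^{-y}\le1$. So if $\int e^y<\infty$, then $h(\gamma)$ cannot tend to $-\infty$, and the trajectory does not escape. Hence $(X,q)$ is complete and Theorem~\ref{T:main} applies.
\end{proof}

\begin{remark}\label{R:sharp}
Both restrictions on $\theta$ are needed.

(a) Let $\theta>2$ and $1/\theta<\lambda<\frac12$. On $(0,1)$, take $\ID=\sigma_2D_1+\lambda e^{-h}\sigma_1$, where the $\sigma_j$ are the Pauli matrices and $h=\ln\delta$ near the endpoints. There the left side of \eqref{E:theta} has the positive eigenvalues $(\theta\lambda^2\pm\lambda)/\delta^2$. But $\ID$ is not essentially self-adjoint \cite[Proposition~5.3]{NNO}.

(b) Let $\theta=2$, and work on $(0,1)\times(\R/2\pi\mathbb Z)$, which a change of variables turns into a planar annulus. Take $h=h(x_1)\le0$ as in (a) and $v=e^{-2h}$. With the $4\times4$ Dirac matrices, put
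\[
\ID=\alpha_1D_1+(v-1)\alpha_2D_2+v\,U\beta U^*,\qquad U=e^{x_2\alpha_3\beta}.
\]
The potential is scalar. With $S=-i\alpha_2\alpha_3$ we find
\[
U^*\ID U=\alpha_1D_1+(v-1)\alpha_2D_2+\big(v+(v-1)S\big)\beta .
\]
Hence $U^*Q(e^{2h}V)U=2(v+(v-1)S)\ge2$, and \eqref{E:theta} holds. On functions independent of $x_2$ with values in $\ker(S+1)$, however, $U^*\ID U$ acts as $\alpha_1D_1+\beta$. So $\ID$ is not essentially self-adjoint.
\end{remark}

\section{Confinement of Dirac particles: Lorentz scalar potentials in all dimensions}\label{S:Dirac}

From now on $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian $k\times k$ matrices with square $1$. An orthogonal change of coordinates replaces the $\alpha_j$ by matrices with the same properties. We consider
\begin{equation}\label{E:Dirac}
\ID_\cA=\alpha\cdot(D-\cA)+\beta v+v_e ,
\end{equation}
where $v$ and $v_e$ are real continuous functions and $\cA\in L^\infty_{\rm loc}(\Om;\R^d)$.

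An \emph{exit path} is a curve $\gamma:[0,L)\to\Om$, $L<\infty$, which is parametrized by arc length and converges to a point of $\partial\Om$. For continuous $\mu\ge0$ we set
\[
I_\mu(\gamma)=\int_0^L\exp\Big(2\int_0^s\mu(\gamma(t))\,dt\Big)ds .
\]
Removing an initial arc does not affect whether $I_\mu(\gamma)$ is finite.

\begin{theorem}\label{T:path}
Suppose that outside a compact set $K\subset\Om$ we have $\tau v\ge|v_e|$, where $\tau:\Om\setminus K\to\{\pm1\}$ is locally constant. Let $\mu=(v^2-v_e^2)_+^{1/2}$. If $I_\mu(\gamma)=\infty$ for every exit path, then $\ID_\cA$ is essentially self-adjoint for every $\cA$.
\end{theorem}

\begin{proof}
Let $\chi:\Om\to[0,1]$ be smooth, zero near $K$, and equal to $1$ outside a compact set. Put $X=\chi\tau\beta$ and $q=2\chi\tau(v+v_e\beta)\ge0$. Since $\beta$ anticommutes with $\alpha\cdot\cA$, we have $Q(X)=q$ and $|X|=1$ outside a compact set. So \eqref{E:main} holds.

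Consider an escaping trajectory with $\int_0^Le^y<\infty$. After removing an initial part, we may assume that $\chi=1$ along it. There $B^1,\dots,B^d,\beta$ are anticommuting Hermitian involutions. A linear combination of them whose coefficients form a real unit vector therefore has norm $1$. With $t=\Tr\varrho\beta$, it follows that $|\dot\gamma|^2+t^2\le1$. Hence $\mu|\dot\gamma|+|v_e||t|\le|v|$, and
\[
\dot y\ge2|v|-2|v_e||t|\ge2\mu|\dot\gamma| .
\]
Since $L<\infty$ and $|\dot\gamma|\le1$, the arc length parametrization of $\gamma$ is an exit path. It has $I_\mu\le\int_0^Le^y|\dot\gamma|<\infty$, contrary to the assumption. So $(X,q)$ is complete.
\end{proof}

When $v_e=0$, the same proof with $X=\beta$ and $q=2\mu$ covers any $v\in L^\infty_{\rm loc}$ that is bounded below by a continuous $\mu\ge0$ with $I_\mu\equiv\infty$.

\begin{corollary}\label{C:test}
Let $\Om$ be any bounded open set. Let $w:(0,\delta_0]\to(0,\infty)$ be continuous, with
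\begin{equation}\label{E:test}
\int_0^{\delta_0}\exp\Big(2\int_t^{\delta_0}w(r)\,dr\Big)dt=\infty .
\end{equation}
If $v^2-v_e^2\ge w(\delta)^2$ where $\delta<\delta_0$, then $\ID_\cA$ is essentially self-adjoint for every $\cA$.
\end{corollary}

\begin{proof}
Take $\tau=\sgn v$ on $\{\delta<\delta_0\}$. Let $\gamma$ be an exit path in this set, and put $t(s)=\delta(\gamma(s))$. Then $|t'|\le1$ and $t(s)\to0$. With $\Phi(t)=\exp(2\int_t^{t(0)}w)$, we get
\[
I_\mu(\gamma)\ge\int_0^L\Phi(t(s))\,|t'(s)|\,ds\ge\int_0^{t(0)}\Phi(t)\,dt=\infty. \qedhere
\]
\end{proof}

Condition \eqref{E:test} holds for $w=1/(2t)$. This case contains the self-adjointness statements of \cite[Propositions~4.1, 4.2 and Theorem~4.3]{NNO}. For
\[
w(t)=\frac1{2t}\Big(1-\frac c{\ln(1/t)}\Big),
\]
condition \eqref{E:test} holds exactly when $c\le1$. We now show that the corollary is sharp without any magnetic field.

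\begin{proposition}\label{P:sharp}
Let $\Om$ be bounded, and suppose that near some $p\in\partial\Om$ it is one side of a $C^2$ hypersurface. Let $\cA=0$.
\begin{enumerate}
\item[(i)] If $v=w(\delta)>0$ and $v_e=0$ near $\partial\Om$, then \eqref{E:Dirac} is essentially self-adjoint if and only if \eqref{E:test} holds.
\item[(ii)] If $v=\lambda_s/\delta$ and $v_e=\lambda_e/\delta$ near $\partial\Om$, then \eqref{E:Dirac} is essentially self-adjoint if and only if $\lambda_s^2-\lambda_e^2\ge\frac14$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency is Corollary~\ref{C:test}. For necessity, write the operator as $\ID=\alpha\cdot D+V_0(\delta)$ near $\partial\Om$. Near $p$, the unit vector field $\nu=\nabla\delta$ is $C^1$ up to the boundary \cite[Lemma~14.16]{GT}. We may assume that $\nu(p)$ is the last coordinate vector. The matrix
\[
R=\frac{1+(\alpha\cdot\nu)\alpha_d}{\sqrt{2+2\nu_d}}
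\]
is unitary and $C^1$ near $p$. It commutes with $\beta$, and $(\alpha\cdot\nu)R=R\alpha_d$.

Let $G'=-i\alpha_dV_0G$ and $G(\delta_0)=1$. Differentiation shows that $G^*\alpha_dG=\alpha_d$. In case (i), $\|G(t)\|=\exp\int_t^{\delta_0}w$. In case (ii), $G(t)=(t/\delta_0)^N$, where $N=-i\alpha_d(\lambda_s\beta+\lambda_e)$ and $N^2=\lambda_s^2-\lambda_e^2$. In either case, if the stated condition fails, then $G\in L^2(0,\delta_0)$.

Take a unit vector $\phi=\alpha_d\phi$, and a real $\chi\in C_0^\infty(\R^d)$ supported near $p$ with $\chi(p)=1$. Put $\Psi=\chi RG(\delta)\phi$. Then $\Psi\in L^2(\Om)$, and also
\[
\ID\Psi=-i\sum_j\alpha_j\partial_j(\chi R)\,G(\delta)\phi\in L^2(\Om).
\]
The divergence theorem gives
\[
2\Im\int_{\delta>t}\langle\Psi,\ID\Psi\rangle=\int_{\delta=t}\langle\Psi,(\alpha\cdot\nu)\Psi\rangle=\int_{\delta=t}\chi^2\longrightarrow\int_{\partial\Om}\chi^2>0
\]
as $t\to0$. So $\ID^*$ is not symmetric.
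\end{proof}

\section{Deconfinement of Dirac particles in $d\ge3$: magnetic waveguides}\label{S:guide}

For $v\ge0$, the condition $I_v(\gamma)=\infty$ says that the one-dimensional Dirac operator with mass $v(\gamma(s))$ is in the limit point case at $s=L$; see \cite[Proposition~5.3]{NNO}. We show that a magnetic field can guide the particle out of $\Om$ along any single path on which this fails.

\begin{theorem}\label{T:iff}
Let $d\ge3$, let $\Om\subset\R^d$ be open, and let $v:\Om\to[0,\infty)$ be continuous. For $\ID_\cA=\alpha\cdot(D-\cA)+\beta v$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\ID_\cA$ is essentially self-adjoint for every $\cA\in L^\infty_{\rm loc}(\Om;\R^d)$.
\item[(ii)] $\ID_\cA$ is essentially self-adjoint for every $\cA\in C^\infty(\Om;\R^d)$.
\item[(iii)] $I_v(\gamma)=\infty$ for every exit path $\gamma$.
\end{enumerate}
\end{theorem}

In particular, let $\Om$ be any bounded open set, and let $v=w(\delta)>0$ near $\partial\Om$. Then (i) is equivalent to \eqref{E:test}. For the necessity, apply (iii) to a segment that joins a point of $\Om$ to a nearest boundary point.

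The cross-section of the waveguide is a zero mode in $n=d-1$ variables. We build it from lowest Landau level states and the zero mode of Loss and Yau \cite{LY}.

\begin{lemma}\label{L:zero}
Let $n=d-1\ge2$. There are smooth maps $a:\R^n\to\R^n$ and $u:\R^n\to\C^k$ with
\[
\sum_{j=1}^n\alpha_j(D_j-a_j)u=0,\qquad\|u\|=1,\qquad\alpha_du=\pm u,
\]
such that $m(\xi)=|u|+|\xi\cdot(D-a)u|$ satisfies $(1+|\xi|)^{1/4}m\in L^2(\R^n)$.
\end{lemma}

\begin{proof}
Suppose that $-i\alpha_j\alpha_{j+1}\phi=\phi$, that is, $(\alpha_j+i\alpha_{j+1})\phi=0$. Then the operator $\alpha_j(D_j+\xi_{j+1})+\alpha_{j+1}(D_{j+1}-\xi_j)$ annihilates $e^{-(\xi_j^2+\xi_{j+1}^2)/2}\phi$. The involutions $-i\alpha_j\alpha_{j+1}$ of disjoint pairs commute, and multiplication by $\alpha_j$ reverses the sign of just one of them. So they have a common fixed vector $\phi\ne0$. For even $n$, use the pairs $(1,2),\dots,(n-1,n)$ and $u=e^{-|\xi|^2/2}\phi$.

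For odd $n$, choose $\phi$ for the pairs $(1,2),(4,5),\dots,(n-1,n)$, and write $\xi=(\xi',\xi'')\in\R^3\times\R^{n-3}$. The matrices $S=-i(\alpha_2\alpha_3,\alpha_3\alpha_1,\alpha_1\alpha_2)$ satisfy the Pauli relations and commute with $\alpha_j$ for $j\ge4$. Also $S_3\phi=\phi$, and $\alpha_j=-i\alpha_1\alpha_2\alpha_3S_j$ for $j\le3$. Put
\[
u=(1+|\xi'|^2)^{-1}e^{-|\xi''|^2/2}\,U\phi,\qquad U=\frac{1+iS\cdot\xi'}{\sqrt{1+|\xi'|^2}} .
\]
Differentiation gives $S\cdot D_{\xi'}u=3(1+|\xi'|^2)^{-1}u$. The matrix $U$ is unitary, and $US_3U^*=S\cdot\omega$ for a smooth unit vector field $\omega(\xi')$. Thus $(S\cdot\omega)u=u$. We take $(a_1,a_2,a_3)=3(1+|\xi'|^2)^{-1}\omega$, and the remaining $a_j$ as in the even case. Then
\[
m\le C(1+|\xi'|^2)^{-1}(1+|\xi''|^2)e^{-|\xi''|^2/2},
\]
which gives the integrability.

Finally, $\alpha_d$ maps zero modes to zero modes. Replace $u$ by a nonzero one of $(1\pm\alpha_d)u$, and normalize.
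\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iff}]
Theorem~\ref{T:path} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Suppose that $I_v(\gamma)<\infty$ for an exit path $\gamma$. We construct a smooth $\cA$ for which $\ID_\cA^*$ is not symmetric.

\smallskip
\textbf{Step 1: smoothing.} After a bounded change of $v$, we may assume that $v$ is smooth and nonnegative. Let $\eps_0:[0,L)\to(0,1)$ be continuous. Mollification with a partition of unity gives a smooth curve $\tilde\gamma$ with
\[
|\tilde\gamma-\gamma|<\eps_0,\qquad|\tilde\gamma'|<1+\eps_0 .
\]
If $\eps_0\le\frac12\delta(\gamma)$, then $\tilde\gamma$ is a proper map into $\Om$. By Whitney's theorem, embeddings are dense, in the strong $C^1$ topology, among proper smooth maps of a one-dimensional manifold into a manifold of dimension at least $3$ \cite[Chapter~2, \S2]{Hi}. So we may take $\tilde\gamma$ to be an embedding.

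If $\eps_0$ is small enough at each point, then $v(\tilde\gamma)|\tilde\gamma'|\le v(\gamma)+1$. The arc length parametrization of $\tilde\gamma$ then has $I_v\le2e^{2L}I_v(\gamma)$. From now on $\gamma$ itself is smooth and properly embedded.

\smallskip
\textbf{Step 2: tubular coordinates.} In this proof sums over $j$ run from $1$ to $n=d-1$. Let $N_1,\dots,N_n$ be a parallel orthonormal frame of the normal bundle, so that $N_j'=-\kappa_j\gamma'$ and $\gamma''=\sum\kappa_jN_j$. We may assume that $(N_1,\dots,N_n,\gamma')$ is the standard basis at $s=0$. Choose a smooth $r:[0,L)\to(0,\frac13)$ so small that
\[
(s,z)\mapsto\gamma(s)+\sum z_jN_j(s),\qquad|z|\le3r(s),
\]
is a proper embedding into $\Om$, with Jacobian $J=1-\kappa\cdot z\ge\frac12$.

Let $R'=\frac12R\sum\kappa_j\alpha_j\alpha_d$ and $R(0)=1$. Then $R$ is unitary and commutes with $\beta$. We have $R\alpha_jR^*=\alpha\cdot N_j$ and $R\alpha_dR^*=\alpha\cdot\gamma'$, because both sides solve the same linear system. Therefore
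\[
R^*(\alpha\cdot\nabla)R=J^{-1}\alpha_d\partial_s+\sum\alpha_j\Big(\partial_{z_j}-\frac{\kappa_j}{2J}\Big).
\]
Write the magnetic one-form as $\cA_s\,ds+\sum\cA_j\,dz_j$, and put $\Pi_s=D_s-\cA_s$ and $\Pi_j=D_{z_j}-\cA_j$. On the tube, the isometry $\Psi\mapsto J^{1/2}R^*\Psi$ into $L^2(ds\,dz)$ transforms $\ID_\cA$ into
\[
\cD=\alpha_dJ^{-1/2}\Pi_sJ^{-1/2}+T+\beta v,\qquad T=\sum\alpha_j\Pi_j .
\]

\smallskip
\textbf{Step 3: a guided mode.} Let $\ell(s)>0$ be a smooth width, to be chosen below, and let $b=\ell'/\ell$. With $a,u,m$ from Lemma~\ref{L:zero}, put
\[
\cA_j=\ell^{-1}a_j(z/\ell),\qquad\cA_s=-b\sum z_j\cA_j,\qquad u_\ell=\ell^{-n/2}u(z/\ell),\qquad m_\ell=\ell^{-n/2}m(z/\ell).
\]
Let $\Theta=\sum z_j\Pi_j-in/2$ and $\alpha\cdot z=\sum\alpha_jz_j$. Direct computation gives
\begin{equation}\label{E:alg}
Tu_\ell=0,\qquad\Pi_su_\ell=-b\,\Theta u_\ell,\qquad T(\alpha\cdot z)+(\alpha\cdot z)T=2\Theta .
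\end{equation}
Define
\[
G(s)=\exp\Big(-i\alpha_d\beta\int_0^sv(\gamma(t))\,dt\Big),\qquad\Psi_0=Gu_\ell,\qquad\Psi_1=-\frac b2\,\alpha_d(\alpha\cdot z)\Psi_0 .
\]
The term $\Psi_1$ corrects for the narrowing of the guide. The matrix $G$ commutes with $T$ and satisfies $G^*\alpha_dG=\alpha_d$. Moreover
\begin{equation}\label{E:L2}
\iint|\Psi_0|^2\,dz\,ds\le\int_0^L\|G\|^2ds=I_v(\gamma)<\infty .
\end{equation}
Let $H=\alpha_d\Pi_s+\beta v(\gamma(s))$. By \eqref{E:alg}, $T\Psi_0=0$, $H\Psi_0=-b\alpha_d\Theta\Psi_0$ and $T\Psi_1=b\alpha_d\Theta\Psi_0$. Hence
\begin{equation}\label{E:cancel}
(H+T)(\Psi_0+\Psi_1)=H\Psi_1 .
\end{equation}

Let $\Psi=\chi(|z|/r(s))(\Psi_0+\Psi_1)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$, and zero on $[2,\infty)$. Below, $C(s)$ denotes continuous functions on $[0,L)$ that do not depend on the choice of $\ell$. We claim that
\begin{equation}\label{E:err}
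|\Psi-\Psi_0|+|\cD\Psi|\le C(s)\,(1+b^2+|b'|)\min(|z|,1)\,m_\ell .
\end{equation}
Indeed, $|\Psi_0|\le C(s)m_\ell$, and $|\Pi_s\Psi_0|\le C(s)(1+|b|)m_\ell$ by \eqref{E:alg}. Both $\Psi_1$ and the right side of \eqref{E:cancel} carry a factor $z$. The difference
\[
\cD-H-T=(J^{-1}-1)\alpha_d\Pi_s+\tfrac i2J^{-2}(\partial_sJ)\alpha_d+\beta\big(v-v(\gamma(s))\big)
\]
has coefficients bounded by $C(s)|z|$. The terms produced by the cut-off are supported where $|z|\ge r(s)$, and there $1\le\min(|z|,1)/r(s)$. This proves \eqref{E:err}.

\smallskip
\textbf{Step 4: choice of the width.} Take $\ell=\eta^{12}$, where $\eta>0$ is smooth and $\eta,|\eta'|,|\eta''|\le1$. Such an $\eta$ can be chosen below any given positive continuous function on $[0,L)$, by summing a partition of unity with small positive coefficients. We have $1+b^2+|b'|\le C\eta^{-2}$. Also $\min(|z|,1)\le\eta^3|z/\ell|^{1/4}$. So \eqref{E:err} and Lemma~\ref{L:zero} give
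\[
\|\Psi-\Psi_0\|_{L^2(dz)}+\|\cD\Psi\|_{L^2(dz)}\le C(s)\eta(s).
\]
Consider the flux $j(s)=\int J^{-1}\langle\Psi,\alpha_d\Psi\rangle\,dz$. Since $\int\langle\Psi_0,\alpha_d\Psi_0\rangle\,dz=\pm1$ and $|J^{-1}-1|\le C(s)|z|$, the same estimates give $|j(s)\mp1|\le C(s)\eta(s)$. Fix $\eta$ so that both bounds are at most $\frac12$. Then $|j|\ge\frac12$, and by \eqref{E:L2} both $\Psi$ and $\cD\Psi$ are square integrable.

Multiply $\Psi$ by a smooth function of $s$ that vanishes near $0$ and equals $1$ near $L$. Cut off the magnetic one-form, inside the tube, away from a neighborhood of $\supp\Psi$. The tube is closed in $\Om$, so extension by zero gives a smooth $\cA$ on $\Om$ and an element of the domain of $\ID_\cA^*$. For $t$ near $L$,
\[
2\Im\int_0^t\!\!\int\langle\Psi,\cD\Psi\rangle\,dz\,ds=-j(t).
\]
This does not tend to $0$ as $t\to L$. Hence $\ID_\cA^*$ is not symmetric, and (ii) fails.
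\end{proof}

\section{Confinement by general potentials: a necessary and sufficient condition}\label{S:dual}

Let $d\ge2$ and let $V$ be any smooth Hermitian matrix potential on an open set $\Om\subset\R^d$. Every continuous potential is a bounded perturbation of such a $V$. A \emph{gauge field} of rank $N$ is a $d$-tuple of smooth Hermitian $N\times N$ matrix functions $\cA_j$. Rank one gives the magnetic potentials. On functions with values in $\C^{k\times N}$, put
\[
\ID_\cA\Psi=\sum_{j=1}^d\alpha_j(D_j\Psi-\Psi\cA_j)+V\Psi .
\]
In this section $|\cdot|$ is the Hilbert--Schmidt norm. Let $\cM$ be the real vector space of $k\times k$ matrices $Z$ with $Z^*\alpha_j+\alpha_jZ=0$ for all $j$. Smooth $\cM$-valued functions are multipliers, and
\[
Q_\zeta(Z)=-i\sum_j\alpha_j\partial_jZ+Z^*W+W^*Z,\qquad W=V-i\zeta,
\]
does not depend on $\cA$. The next theorem shows that Lemma~\ref{L:basic} detects every potential that is confining for all gauge fields. The last step of the proof uses the idea of Loss and Yau \cite{LY} of prescribing a spinor and solving for the vector potential.

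\begin{theorem}\label{T:dual}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\ID_\cA$ is essentially self-adjoint for every gauge field of every rank.
\item[(ii)] For each $\zeta\in\{\pm1\}$, each compact $K\subset\Om$ and each $\eps>0$, there is $Z\in C_0^\infty(\Om;\cM)$ with $Q_\zeta(Z)\ge\one_K-\eps$ on $\Om$.
\end{enumerate}
If $d=k=2$, $\alpha_j=\sigma_j$ and $V=\sigma_3v$, it is enough to require {\rm(i)} for rank one.
\end{theorem}

\begin{proof}
Assume (ii), and let $\ID_\cA^*\Psi=\pm i\Psi$. Lemma~\ref{L:basic} gives $\int_K|\Psi|^2\le\eps\|\Psi\|^2$ for all $K$ and $\eps$. So $\Psi=0$, and (i) holds. Suppose now that (ii) fails for some $\zeta$, $K$ and $\eps$.

\smallskip
\textbf{Step 1: duality.} Work in the Banach space of continuous Hermitian matrix functions that vanish at infinity in the locally compact space $\Om$. The set of $S$ with $S\ge\one_K-\eps'$ for some $\eps'<\eps$ is nonempty, open and convex. It is stable under adding nonnegative functions, and it misses the subspace $\{Q_\zeta(Z):Z\in C_0^\infty(\Om;\cM)\}$. By the Hahn--Banach and Riesz theorems, there is a nonnegative matrix measure $\varrho$ with $\Tr\varrho(\Om)=1$ that annihilates this subspace.

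Let $P$ be the orthogonal projection onto $\cM$ for the scalar product $\Re\Tr Z_1^*Z_2$, and put
\[
\cL\varrho=P\Big(-\frac i2\sum_j\alpha_j\partial_j\varrho+W\varrho\Big).
\]
Integration by parts gives $\int\Tr Q_\zeta(Z)\varrho=2\Re\int\Tr Z^*\cL\varrho$. Hence $\cL\varrho=0$ in the sense of distributions. We need three algebraic facts.
\begin{enumerate}
\item[(a)] $\ker P=\{\sum_j\alpha_jH_j:H_j=H_j^*\}$. Indeed, $Z$ is orthogonal to this set exactly when each $Z^*\alpha_j$ is skew-Hermitian.
\item[(b)] $\cL\omega=\omega PW$ for real scalar functions $\omega$. Indeed, since $d\ge 2$ we can choose $l\ne j$, and $i\alpha_j=\alpha_l(i\alpha_l\alpha_j)\in\ker P$.
\item[(c)] If $Z$ is $\cM$-valued, then $\cR Z=2i\sum_j\alpha_j\partial_jZ$ is Hermitian, and $\cL\cR Z=\Delta Z+P(W\cR Z)$.
\end{enumerate}

\smallskip
\textbf{Step 2: regularization.} We construct a smooth function $\omega>0$ and a smooth Hermitian $\tilde\varrho$ with
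\begin{equation}\label{E:reg}
\tilde\varrho\ge\omega,\qquad1\le\int_\Om\Tr\tilde\varrho<\infty,\qquad\int_\Om\omega^{-1}|\cL\tilde\varrho|^2<\tfrac12 .
\end{equation}
Let $(\chi_i)$ be a locally finite partition of unity in $C_0^\infty(\Om)$, and let $\eta_t\ge0$ be a radial mollifier supported in $|x|\le t$. The radii $s_i,t_i$ below are taken smaller than fixed numbers $r_i$, chosen so that the $r_i$-neighborhoods of the sets $\supp\chi_i$ are relatively compact in $\Om$ and locally finite. Put
\[
\varrho_0=\sum_i\eta_{s_i}*(\chi_i\varrho),\qquad E_l=\chi_l\,\cL\varrho_0=\chi_l\sum_i\cL\big(\eta_{s_i}*(\chi_i\varrho)-\chi_i\varrho\big).
\]
Then $\varrho_0$ is smooth and nonnegative, and $\int\Tr\varrho_0=1$. The first-order part of $\cL$ has constant coefficients, and it maps $\chi_i\varrho$ to a finite measure because $\cL\varrho=0$. So the $i$th term of the last sum has mass bounded independently of $s_i$, and it tends to $0$ in distributions as $s_i\to0$. In particular, $\|E_l\|_{L^1}\le c_l$ with $c_l$ independent of the $s_i$.

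Let $\Gamma$ be the fundamental solution of $\Delta$, and let $\Gamma_t=\Gamma-\Gamma*\eta_t$. By the mean value property $\Gamma_t$ is supported in $|x|\le t$, and by scaling $\|\nabla\Gamma_t\|_{L^1}=ct$. Put $\varrho_1=\sum_l\cR(\Gamma_{t_l}*E_l)$. By (c),
\[
\cL(\varrho_0-\varrho_1)=\sum_l\eta_{t_l}*E_l-P(W\varrho_1).
\]
Let $\Lambda=1+|W|$ and $\theta>0$. First choose the $t_l$ so small that $\int\Lambda^3|\varrho_1|<\theta$ for every choice of the $s_i$. Then choose the $s_i$ so small that $\sum_l\int\Lambda^2|\eta_{t_l}*E_l|<\theta$. This is possible for the following reasons. Each $E_l$ depends on finitely many $s_i$, and each $s_i$ affects finitely many $E_l$. Also $\eta_{t_l}*E_l\to0$ boundedly and pointwise as the relevant $s_i$ tend to $0$.

Take a smooth $\omega>|\varrho_1|+|\cL(\varrho_0-\varrho_1)|$ with $\int\Lambda^2\omega<4\theta$, and put $\tilde\varrho=\varrho_0-\varrho_1+2\omega$. Then $\varrho_0+\omega\le\tilde\varrho\le\varrho_0+3\omega$. By (b), $|\cL\tilde\varrho|\le2\Lambda\omega$. So \eqref{E:reg} holds if $\theta=1/32$.

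\smallskip
\textbf{Step 3: the gauge field.} For any smooth $k\times N$ matrix function $\Psi$,
\begin{equation}\label{E:LY}
\big((\ID_\cA-i\zeta)\Psi\big)\Psi^*=-\frac i2\sum_j\alpha_j\partial_j(\Psi\Psi^*)+W\Psi\Psi^*+\sum_j\alpha_j(H_j-\Psi\cA_j\Psi^*),
\end{equation}
where $H_j=-\frac i2\big((\partial_j\Psi)\Psi^*-\Psi\partial_j\Psi^*\big)$ is Hermitian. Take $N=k$ and $\Psi=\tilde\varrho^{1/2}$, which is smooth and invertible. By (a), there is a smooth gauge field for which the right side of \eqref{E:LY} equals its projection $\cL\tilde\varrho$. Then $(\ID_\cA-i\zeta)\Psi=(\cL\tilde\varrho)\tilde\varrho^{-1/2}$, and \eqref{E:reg} gives
\begin{equation}\label{E:viol}
\|(\ID_\cA-i\zeta)\Psi\|<\|\Psi\|<\infty .
\end{equation}
Since $|\zeta|=1$, this is impossible if $\ID_\cA^*$ is symmetric. So (i) fails.

\smallskip
\textbf{Step 4: rank one in the plane.} In the last case of the theorem, $\cM$ is the real span of $\sigma_3$ and $i$, and $\cL(f\sigma_3)=0$ for every real function $f$. Write $\tilde\varrho=p_0+\sum_{j=1}^3p_j\sigma_j$, and replace $p_3$ by the smooth positive function $(p_0^2-p_1^2-p_2^2)^{1/2}$. The resulting matrix is nonnegative of rank one, with positive upper left entry. So it equals $\psi\psi^*$ for a smooth $\psi:\Om\to\C^2$. We have $|\psi|^2=\Tr\tilde\varrho\ge2\omega$ and $\cL(\psi\psi^*)=\cL\tilde\varrho$.

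The vectors $\sigma_1\psi,\sigma_2\psi,\sigma_3\psi,i\psi$ form an orthogonal basis of $\C^2$ over $\R$. Hence we can choose smooth real $\cA_1,\cA_2$ such that $(\ID_\cA-i\zeta)\psi=Z\psi$ with $Z(x)\in\cM$. Pairing \eqref{E:LY} with $Z$ gives $|Z\psi|^2\le|Z||\cL\tilde\varrho|$. Since $|Z||\psi|=\sqrt2\,|Z\psi|$, it follows that $|Z\psi|^2\le\omega^{-1}|\cL\tilde\varrho|^2$. Thus $\psi$ satisfies \eqref{E:viol}.
\end{proof}

In the planar case, write $Z=F_1\sigma_3+iF_2$, $F=F_1+iF_2$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Then
\[
Q_\zeta(Z)=2vF_1-2\zeta F_2+(\partial_2F_1+\partial_1F_2)\sigma_1+(\partial_2F_2-\partial_1F_1)\sigma_2 .
\]
The lowest eigenvalue of this matrix is $2\Re\big((v+i\zeta)F\big)-2|\bar\partial F|$. This gives the planar counterpart of Theorem~\ref{T:iff}, with no sign condition.

\begin{corollary}\label{C:plane}
Let $\Om\subset\R^2$ be open and let $v\in C^\infty(\Om;\R)$. The operator $\sigma_1(D_1-\cA_1)+\sigma_2(D_2-\cA_2)+\sigma_3v$ is essentially self-adjoint for every smooth magnetic potential if and only if the following holds. For each $\zeta\in\{\pm1\}$, each compact $K\subset\Om$ and each $\eps>0$, there is $F\in C_0^\infty(\Om;\C)$ with
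\[
\Re\big((v+i\zeta)F\big)-|\bar\partial F|\ge\one_K-\eps .
\]
\end{corollary}

\begin{remark}
Theorem~\ref{T:iff} is false for $d=2$. Let $\Om=\{x_1>0\}$. Take a smooth $v\ge2$ with $v\ge2+1/x_1$ where $|x_2|\ge x_1$, and with $v=2$ on the axis $x_2=0$. The path condition fails along the axis.

Let $F=x_1+i\max(-x_1,\min(x_2,x_1))$. It is holomorphic where $|x_2|<x_1$, and $|\bar\partial F|\le1$ elsewhere. So $\Re((v\pm i)F)-|\bar\partial F|\ge x_1$ a.e. Put $g_n=\chi(nx_1)(1-\chi(|x|/n))$, where $\chi$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. If $\ID_\cA^*\Psi=\pm i\Psi$, then Lemma~\ref{L:basic}, applied to the multiplier given by $g_nF$, yields
\[
\int g_nx_1|\Psi|^2\le\int|F||\nabla g_n||\Psi|^2 .
\]
The functions $|F||\nabla g_n|$ are uniformly bounded and tend to $0$ pointwise. Hence $\Psi=0$, whatever $\cA$ is.
\end{remark}

\section{Comments and open problems}\label{S:com}

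\textbf{1.} Our necessary and sufficient conditions for general $v$ concern all magnetic fields at once. For one fixed field the path condition need not be necessary. For example, the free Dirac operator on $\R^3\setminus\{0\}$ is essentially self-adjoint. Two results of \cite{NNO} use information about a fixed operator, and we do not claim to contain them. They are the variant of \eqref{E:NNO} with a Hardy function \cite[Theorem~2.7]{NNO} and confinement by a magnetic field alone \cite[Theorem~6.1]{NNO}.

\textbf{2.} Let $\cA=0$ and $v=\lambda/\delta$. Corollary~\ref{C:test} gives confinement for $\lambda\ge\frac12$ on every bounded open set, and Proposition~\ref{P:sharp} shows that this is exact when the boundary has a $C^2$ piece. We do not know the threshold at $\cA=0$ for a nowhere smooth boundary.

\textbf{3.} In Theorem~\ref{T:dual} the deconfining gauge field has rank $k$. Rank one suffices for Lorentz scalar potentials when $d=k=2$, and for nonnegative ones when $d\ge3$. We do not know whether it suffices for every $V$.

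\end{document}
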